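\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\kk}{\mathsf k}
\newcommand{\vv}{\mathsf v}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lcm}{lcm}
\numberwithin{equation}{section}

\begin{document}

\title{The distribution of minimal distances in Krull monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a Krull monoid whose class group $G$ is finite of exponent $n$ and rank $r$. Geroldinger and Zhong proved that the set $\Delta^*(H)$ of minimal distances is bounded by $\max\{n-2,r-1\}$. We show that, outside an initial interval, $\Delta^*(H)$ is confined to blocks of at most $r+1$ integers lying just below $n, n/2, n/3,\ldots$. If there are prime divisors in all classes, we determine $\Delta^*(H)$ completely for $p$-groups with $r\ge n/5$, and we determine all its elements larger than $\sqrt{2n}$ for cyclic groups of arbitrary order.
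\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a Krull monoid with finite class group $G$, such as the multiplicative monoid of a ring of algebraic integers. For a non-unit $a\in H$, the set of lengths $\mathsf L(a)$ consists of all $\ell$ such that $a$ is a product of $\ell$ atoms. The differences of consecutive elements of these sets form the set of distances $\Delta(H)$. The set of minimal distances $\Delta^*(H)$ collects the values $\min\Delta(S)$, where $S$ runs through the divisor-closed submonoids of $H$ with $\Delta(S)\ne\emptyset$. Its importance comes from the following result (\cite[Chapter 4.7]{GHK}).

\medskip\noindent
{\bf Theorem A.} {\it The sets of lengths of a Krull monoid $H$ with finite class group are almost arithmetical multiprogressions with a common bound and with differences in $\Delta^*(H)$.}

\medskip
Suppose that $|G|\ge3$ and $G\cong C_{n_1}\oplus\ldots\oplus C_{n_r}$ with $1<n_1\mid\ldots\mid n_r=n$. For $q\in\N$ we set
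\[
r_q=|\{i\in[1,r] : n\mid qn_i\}| \qquad\text{and}\qquad
I_q=\Big\{d\in\N : \frac nq-r_q-1\le d\le\frac{n-2}{q}\Big\}.
\]
Geroldinger and Zhong \cite{GZ} proved that $\max\Delta^*(H)\le\max\{n-2,r-1\}$, with equality if every class contains a prime divisor. Building on work of Schmid \cite{Sc}, Zhong \cite{Z1} refined this bound to
\begin{equation}\label{zhong}
\Delta^*(H)\subset\big[1,\max\{r-1,\lfloor n/2\rfloor-1\}\big]\cup I_1 .
\end{equation}
For monoids with prime divisors in all classes, this led to the determination of $\Delta^*(H)$ when $r\ge\lfloor n/2\rfloor-1$. The range below $n/2$ has been studied for cyclic groups. Chang, Chapman, and Smith \cite{CCS} treated the case of two classes containing prime divisors, where the numbers $(n-c_1-c_2)/(c_1c_2)$ occur. Plagne and Schmid \cite{PS} found all minimal distances $d\ge n/10$ for large $n$, and all $d\ge(2n^2)^{1/3}$ when $n$ is a prime power.

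Our main result describes the range below $n/2$ for arbitrary finite class groups. It involves the standard invariants $\mathsf m(G)$ and $\mathsf K(G)$, which are recalled in Section \ref{s2}. We have $\mathsf K(G)\le\frac12+\log|G|$ in general, and $\mathsf m(G)=r-1$ for $p$-groups. We set
\[
I_3'=I_3\setminus\Big\{\frac{n-2}3,\ \frac{n-2}3-r_3\Big\},\qquad
I_4'=I_4\setminus\Big\{\frac{n-2}4,\ \frac{n-3}4,\ \frac{n-3}4-r_4\Big\},
\]
where $(n-3)/3$ is also removed from $I_3'$ if $r_3=1$.

\begin{theorem}\label{main}
Let $H$ be a Krull monoid with finite class group $G$, where $|G|\ge3$.
\begin{enumerate}
\item We have
\[
\Delta^*(H)\subset[1,\mathsf m(G)]\cup\bigcup_{q\in\N}I_q
\quad\text{and}\quad
\mathsf m(G)\le\max\Big\{r-1,\ \min\Big\{\mathsf K(G)-1,\frac{n-3}2\Big\}\Big\}.
\]
In particular, $|\Delta^*(H)|\le\mathsf m(G)+2\sqrt{(r+1)n}$.

\item Every $d\in\Delta^*(H)$ with $d>\max\{\mathsf m(G),2r,\sqrt n\}$ has the form $d=(n-a_0-\ldots-a_s)/q$, where $q\in\N$, $s\in[1,r_q]$, and $a_0,\ldots,a_s$ are positive divisors of $q$.

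\item Suppose that there is a prime divisor in each class, and let $d\in\N$ with $d>\mathsf m(G)$ and $d\ge n/5$. Then $d\in\Delta^*(H)$ if and only if $d\in I_1\cup I_2\cup I_3'\cup I_4'$. In particular, if $G$ is a $p$-group with $r\ge n/5$, then
\[
\Delta^*(H)=[1,r-1]\cup I_1\cup I_2\cup I_3'\cup I_4' .
\]
\end{enumerate}
\end{theorem}

The first statement contains both the bound of \cite{GZ} and \eqref{zhong}. For fixed rank it leaves $O(\sqrt n)$ possible values, whereas \eqref{zhong} leaves about $n/2$. For cyclic groups, an inverse result (Proposition \ref{inverse}) allows us to replace both thresholds of \cite{PS} by $\sqrt{2n}$, with no condition on $n$.

\begin{theorem}\label{cyclic}
Let $H$ be a Krull monoid with cyclic class group of order $n\ge3$ and with a prime divisor in each class. An integer $d>\sqrt{2n}$ lies in $\Delta^*(H)$ if and only if
\[
d=\frac{n-a-b}{w\,\lcm(a,b)}\qquad\text{for some $a,b,w\in\N$ with $w\mid n$.}
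\]
\end{theorem}

Section \ref{s2} fixes the notation and states the known results which we use. In Section \ref{s3} we encode factorization lengths in a character, compare its order with the structure of $G$, and prove Theorem \ref{main}. Section \ref{s4} contains the inverse result and the proof of Theorem \ref{cyclic}.

\section{Background on Krull monoids and on zero-sum sequences}\label{s2}

Our notation follows \cite{GHK}. For $a,b\in\Z$ we write $[a,b]=\{x\in\Z : a\le x\le b\}$, and we put $\max\emptyset=0$. Throughout, $G$, $n$, $r$, and $r_q$ are as in the Introduction. If $n\nmid q$, then $r_q$ is the largest $s$ such that $C_{n/\gcd(n,q)}^{\,s}$ embeds into $G$.

\medskip\noindent
{\bf Krull monoids.} Let $G_0\subset G$. A sequence over $G_0$ is an element $S=\prod_{g\in G_0}g^{\vv_g(S)}$ of the free abelian monoid with basis $G_0$, and $\supp(S)=\{g : \vv_g(S)>0\}$. The sequences with $\sum_g\vv_g(S)g=0$ form the Krull monoid $\mathcal B(G_0)$. We write $\mathcal A(G_0)$, $\Delta(G_0)$, and $\Delta^*(G_0)$ for its sets of atoms, of distances, and of minimal distances. Transfer homomorphisms preserve sets of lengths, and they give the following reduction (\cite[Theorem 3.4.10 and Proposition 4.3.13]{GHK}).

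\begin{lemma}\label{transfer}
Let $H$ be a Krull monoid with class group $G$, and let $G_P$ be the set of classes containing prime divisors. Then $\Delta^*(H)=\{\min\Delta(G_0) : G_0\subset G_P,\ \Delta(G_0)\neq\emptyset\}$. Thus $\Delta^*(H)\subset\Delta^*(G)$, with equality if $G_P=G$.
\end{lemma}

\noindent
{\bf Cross numbers.} The quotient group of $\mathcal B(G_0)$ is
\[
\Lambda(G_0)=\Big\{\prod_{g\in G_0}g^{x_g} : x_g\in\Z,\ \sum_{g\in G_0}x_gg=0\Big\}.
\]
On this group we consider the homomorphisms $\vv_g$, $\kk_g=\vv_g/\ord(g)$, and the cross number $\kk=\sum_g\kk_g$. We set $\mathsf K(G)=\max\{\kk(U) : U\in\mathcal A(G)\}$.

The set $G_0$ is \emph{half-factorial} if $\Delta(G_0)=\emptyset$, and \emph{minimal non-half-factorial} if it is inclusion-minimal with $\Delta(G_0)\ne\emptyset$. It is an \emph{LCN-set} if $\kk(U)\ge1$ for all $U\in\mathcal A(G_0)$. The invariant $\mathsf m(G)$ is the maximum of $\min\Delta(G_0)$ over all non-half-factorial LCN-sets $G_0\subset G$.

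\begin{lemma}\label{known}
Let $G_0\subset G$.
\begin{enumerate}
\item $G_0$ is half-factorial if and only if $\kk(U)=1$ for all $U\in\mathcal A(G_0)$.
\item If $\Delta(G_0)\ne\emptyset$, then $\min\Delta(G_0)=\gcd\Delta(G_0)$.
\item If $G_0$ is a non-half-factorial LCN-set, then $\min\Delta(G_0)\le|G_0|-2$.
\item $[1,r-1]\subset\Delta^*(G)$ and $\mathsf m(G)\ge r-1$.
\item $\mathsf K(G)\le\frac12+\log|G|$, and $\mathsf K(G)\le r$ if $G$ is a $p$-group.
\end{enumerate}
\end{lemma}

\begin{proof}
See \cite[Propositions 6.7.3 and 1.4.4, Lemma 6.8.6]{GHK} for 1.--3., and \cite[Theorems 5.5.5 and 5.5.9]{GHK} for 5. If $e_1,\ldots,e_s$, with $s\ge2$, are independent of the same prime order, then $\{e_1,\ldots,e_s,e_1+\ldots+e_s\}$ is an LCN-set. Its minimal distance is $s-1$ by \cite[Chapter 6.8]{GHK}, which gives 4.
\end{proof}

We also note that two distinct elements generating the same subgroup form a minimal non-half-factorial set. Indeed, if $h=jg$ with $j\in[2,\ord(g)-1]$ and $\ord(h)=\ord(g)$, then the atom $hg^{\ord(g)-j}$ has cross number smaller than $1$.

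\section{Direct results on $\Delta^*(H)$}\label{s3}

Let $d\in\N$. We call $G_0\subset G$ a \emph{$d$-set} if $\Delta(G_0)\subset d\N$. Every set with minimal distance $d$ is a $d$-set, and so are its subsets. For a $d$-set $G_0$, the rule
\[
\chi(B)=\frac{\ell-\kk(B)}{d}+\Z\qquad\big(B\in\mathcal B(G_0),\ \ell\in\mathsf L(B)\big)
\]
does not depend on $\ell$, and it extends to a homomorphism $\chi\colon\Lambda(G_0)\to\Q/\Z$. For $d=r-1$, this map is used by Zhong in \cite[Section 3]{Z3}. For an atom $U$ we set $\tau(U)=(1-\kk(U))/d\in\Q$, so that $\chi(U)=\tau(U)+\Z$.

\begin{lemma}\label{chi}
Let $G_0$ be a $d$-set.
\begin{enumerate}
\item $\chi$ vanishes on $\Lambda(E)$ for each half-factorial $E\subset G_0$, and $n\chi=0$.
\item If $g\in G_0$ and $G_0\setminus\{g\}$ is half-factorial, then $\chi=\vv_g\cdot\theta$ for some $\theta\in\Q/\Z$ with $\ord(g)\theta=0$.
\item Suppose that $\min\Delta(G_0)=d$. If $w\in\N$ and $\tau(U)\in\frac wn\Z$ for all $U\in\mathcal A(G_0)$, then $w\mid n$.
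\end{enumerate}
\end{lemma}

\begin{proof}
1. The first claim follows from Lemma \ref{known}.1. The second holds because every $n$th power is a product of powers of the atoms $g^{\ord(g)}$.

2. By 1., $\chi$ factors through $\vv_g\colon\Lambda(G_0)\to\Z$. Since $\Q/\Z$ is divisible, the induced map on the image extends to $\Z$. Finally, $\chi(g^{\ord(g)})=0$.

3. Take two factorizations of one element whose lengths differ by $d$. The sums of $\tau$ over these factorizations differ by $1$, whence $1\in\frac wn\Z$.
\end{proof}

The next lemma is the key step. It refines the known fact that $\Lambda(G_0)$ is generated by relations involving at most $r+1$ elements (see \cite{Do}, and compare the proofs of \cite[Lemma 3.5]{GZ} and \cite[Lemma 3.7]{Z2}).

\begin{lemma}\label{rank}
Let $G_1\subset G$ with $|G_1|=s+1\ge2$, and let $\psi\colon\Lambda(G_1)\to\Q/\Z$ be a homomorphism vanishing on $\Lambda(G_1\setminus\{g\})$ for every $g\in G_1$. Then the image of $\psi$ has finite order $m$, and $C_m^s$ embeds into $G$. In particular, $\psi\ne0$ implies $|G_1|\le r+1$.
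\end{lemma}

\begin{proof}
As in Lemma \ref{chi}, we have $n\psi=0$, and for each $g\in G_1$ there is a $\theta_g\in\Q/\Z$ with $\psi=\vv_g\cdot\theta_g$. Let $L=\{c\in\Z^{G_1} : \sum_gc_g=0\}\cong\Z^s$. For $c\in L$ we define a character $\psi_c$ of $\langle G_1\rangle$ by
\[
\psi_c\Big(\sum_gx_gg\Big)=\sum_gc_gx_g\theta_g .
\]
It is well-defined: if $\sum_gx_gg=0$, then the right side equals $(\sum_gc_g)\,\psi(\prod_gg^{x_g})=0$.

If $\psi_c=0$, then for every $g$ we get $c_g\theta_g=0$, hence $c_g\psi=0$ and $m\mid c_g$. Thus the kernel of the homomorphism $c\mapsto\psi_c$ lies in $mL$. Therefore $L/mL\cong C_m^s$ is a quotient of a subgroup of the character group of $\langle G_1\rangle$. By duality for finite abelian groups, it embeds into $G$.
\end{proof}

The counting argument in the following proof is a short variant of those in \cite[Lemma 3.6]{GZ} and \cite[Lemma 3.1]{Z3}. The earlier bounds were $\mathsf m(G)\le\max\{r-1,\lfloor n/2\rfloor-1\}$ (\cite{Z1}) and $\mathsf m(G)\le\max\{\mathsf r^*(G),\mathsf K(G)\}-1$, where $\mathsf r^*(G)$ is the total rank (\cite{Sc}).

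\begin{proposition}\label{mG}
We have $\mathsf m(G)\le\max\{r-1,\min\{\mathsf K(G)-1,(n-3)/2\}\}$.
\end{proposition}

\begin{proof}
By Lemma \ref{known}.2, it suffices to consider a minimal non-half-factorial LCN-set $G_1$ with $d=\min\Delta(G_1)\ge r$. Then $|G_1|\ge r+2$ by Lemma \ref{known}.3. Let $\Lambda_0$ be the group generated by all $\Lambda(G_1\setminus\{g\})$. By Lemma \ref{rank}, $\Lambda(G_1)/\Lambda_0$ has no nonzero character, so $\Lambda_0=\Lambda(G_1)$ and $\chi=0$. Thus all atoms have cross number in $1+d\N_0$. There is an atom $U$ with $\kk(U)>1$, whence $d\le\mathsf K(G)-1$.

Let $Q$ be the monoid generated by the atoms over $G_1$ of cross number $1$. Since $U\in\Lambda_0$, there is a $C\in Q$ with $UC\in Q$. Hence $UC^n\in Q$, while $U\notin Q$ and $C^n$ is a product of atoms of the form $g^{\ord(g)}$. So there are $X\in\mathcal B(G_1)\setminus Q$, $g\in G_1$, and atoms $V_1,\ldots,V_t$ of cross number $1$ with
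\[
Xg^{\ord(g)}=V_1\cdot\ldots\cdot V_t .
\]
We choose these data with $t$ minimal. The sequence $X$ is divisible by an atom of cross number at least $d+1$, and such an atom has support $G_1$. Thus $t\ge d+2$ and $v=\vv_g(X)\ge1$. By minimality no $V_i$ divides $X$, so $\vv_g(V_i)\ge v+1$ for all $i$. It follows that $d+2\le t\le(v+n)/(v+1)\le(n+1)/2$.
\end{proof}

Next we attach numerical data to minimal non-half-factorial sets. For $d\ge\lfloor n/2\rfloor$, the powers $A^j$ used below appear in \cite[Lemma 2.6]{Z2}.

\begin{proposition}\label{type}
Let $d>\mathsf m(G)$, let $G_1$ be a minimal non-half-factorial $d$-set, and let $A\in\mathcal A(G_1)$ have minimal cross number. Set
\[
k=|G_1|,\qquad q=n\tau(A),\qquad a_g=n\kk_g(A)\ \ (g\in G_1),\qquad \rho=\sum_{g\in G_1}a_g .
\]
Then these numbers are positive integers, and
\[
n=qd+\rho,\qquad 2\le k\le r_q+1\le d+1,\qquad a_g<\frac n{d+1},\qquad 2\le\rho\le qk .
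\]
In particular, $d\in I_q$.
\end{proposition}

\begin{proof}
Since $\min\Delta(G_1)\ge d>\mathsf m(G)$, we have $\kk(A)<1$. Hence $\supp(A)=G_1$, $k\ge2$, all $a_g$ are positive integers, and $\rho\ge2$. As $n\chi=0$, we have $q\in\N$, and $n=qd+\rho$ holds by definition. The element $\chi(A)=q/n+\Z$ has order $n/\gcd(n,q)>1$. So Lemmas \ref{rank} and \ref{known}.4 give $k-1\le r_q\le r\le d$.

Let $g\in G_1$ and $j=\lceil n/a_g\rceil$. Then $A^j=g^{\ord(g)}R$ with a nontrivial $R\in\mathcal B(G_1)$, and $\kk(R)=j\kk(A)-1<(j-1)\kk(A)$. By the choice of $A$, each $\ell\in\mathsf L(R)$ satisfies $\ell+1<j$. Since $\ell+1\equiv j\pmod d$, we obtain $j\ge d+2$, that is, $a_g<n/(d+1)$.

Thus $A^{d+1}$ is a proper divisor of $S=\prod_{g\in G_1}g^{\ord(g)}$, and $\max\mathsf L(S)\ge d+2>k$. As $k\in\mathsf L(S)$, it follows that $\max\mathsf L(S)\ge k+d$. Therefore $k=\kk(S)\ge(k+d)\rho/n$, which is equivalent to $\rho\le qk$. Finally, $2\le n-qd\le q(r_q+1)$ means that $d\in I_q$.
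\end{proof}

We call $(q,\rho)$ the \emph{type} of $G_1$. The next lemma shows that for large $d$ the numbers $a_g$ divide $q$.

\begin{lemma}\label{divide}
Let $G_0$ be a $d$-set with $2|G_0|\le d+1$, and let $g\in G_0$ be such that $G_0\setminus\{g\}$ is half-factorial. Let $A\in\mathcal A(G_0)$ with $\kk(A)<1$ and $\vv_g(A)\le d$. Then $w=\tau(A)/\kk_g(A)$ is a positive integer, and $\chi=w\kk_g+\Z$ on $\Lambda(G_0)$.
\end{lemma}

\begin{proof}
Set $k=|G_0|\ge2$. Let $\mu\in\N$ generate $\vv_g(\Lambda(G_0))$, and set $v=\vv_g/\mu$ and $N=\ord(g)/\mu$. Then $0<v(A)<N$. For each $j\in[1,N-1]$ there is an $S_j\in\mathcal B(G_0)$ with $v(S_j)=j$ and $\kk_h(S_j)<1$ for all $h\in G_0$. Let $B$ be an atom dividing $S_1$ with $v(B)=1$, and set $\beta=\kk(B)-1$. By Lemma \ref{chi}.2 we have $\chi=v\cdot\chi(B)$. Thus every $U\in\mathcal A(G_0)$ satisfies
\begin{equation}\label{cong}
\kk(U)-1-v(U)\beta\in d\Z\qquad\text{and}\qquad -1<\kk(U)-1<k-1\le\frac{d-1}2 .
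\end{equation}
Taking $U=g^{\ord(g)}$, we get $N\beta\in d\Z$.

Assume that $\beta>0$, and let $j\in\N$ be maximal with $j\beta\le d-1$. Then $j<N$ and $j\beta>d-1-\beta>k-1$. For each atom $U$ dividing $S_j$ we have $0\le v(U)\beta\le d-1$, so \eqref{cong} forces $\kk(U)=1+v(U)\beta$. Hence $k>\kk(S_j)\ge1+j\beta>k$, a contradiction.

So $-1<\beta\le0$, and $-d<v(A)\beta\le0$. Since $-1<\kk(A)-1<0$, we infer from \eqref{cong} that $\kk(A)-1=v(A)\beta$. Therefore $w=N\tau(B)=-N\beta/d$ is a positive integer, and $\chi=v\,\tau(B)+\Z=w\kk_g+\Z$.
\end{proof}

We turn to the construction of minimal distances. Let $e_1,\ldots,e_k$ denote the standard basis of $\Q^k$.

\begin{lemma}\label{lattice}
Let $d,m_1,\ldots,m_k\in\N$, and let $\Lambda$ be a group with $\Z^k\subset\Lambda\subset\Gamma=\bigoplus_{i=1}^k\frac1{m_i}\Z e_i$. Let $\alpha\in\Lambda\cap\Q_{\ge0}^k$ and $J=\{i : \alpha_i>0\}$. For $i\in J$ let $w_i\in\N$, and define
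\[
\lambda_i(x)=x_1+\ldots+x_k+dw_ix_i\qquad\text{and}\qquad z_{ij}(x)=x_j-\frac{\alpha_j}{\alpha_i}x_i\quad(j\in[1,k]\setminus\{i\}).
\]
Suppose that the following conditions hold.
\begin{enumerate}
\item[(a)] $\lambda_i(\alpha)=1$ and $\lambda_i(\Lambda)\subset\Z$ for all $i\in J$.
\item[(b)] The numbers $w_ix_i-w_jx_j$, with $x\in\Lambda$ and $i,j\in J$, generate the group $\Z$.
\item[(c)] For each $i\in J$, there are at most two $j$ with $z_{ij}(\Lambda)\not\subset\Z$.
\end{enumerate}
Then $d\in\Delta^*(\Gamma/\Lambda)$.
\end{lemma}

\begin{proof}
Let $M=\Lambda\cap\Q_{\ge0}^k$ and $g_i=e_i/m_i+\Lambda$. The map $x\mapsto\prod_ig_i^{m_ix_i}$ is a transfer homomorphism from $M$ onto $\mathcal B(\{g_1,\ldots,g_k\})$. So it suffices to show that $\gcd\Delta(M)=d$.

For $i\in J$, let $M_i$ consist of all $x\in M$ with $z_{ij}(x)\ge0$ for all $j\neq i$. Choosing $i\in J$ with $x_i/\alpha_i$ minimal, we see that $M=\bigcup_{i\in J}M_i$. The identity
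\[
x=\frac{x_i}{\alpha_i}\,\alpha+\sum_{j\ne i}z_{ij}(x)e_j
\]
shows that $M_i$ is the set of points of $\Lambda$ in the cone spanned by $\alpha$ and the $e_j$ with $j\ne i$. In particular, $M_i$ generates the group $\Lambda$.

We claim that the monoid $M_i$ is generated by elements with $\lambda_i=1$. By (c), after subtracting integral multiples of the $e_j$, we may assume that $x\in M_i$ lies in the cone spanned by $\alpha$ and at most two of the $e_j$. These vectors are the vertices of a lattice simplex of dimension at most two in the affine lattice $\{y\in\Lambda : \lambda_i(y)=1\}$. Triangulate it using all its lattice points. By Pick's theorem, the vertices of each piece form a basis of the intersection of $\Lambda$ with their linear span. Hence $x$ is a nonnegative integral combination of the vertices of one piece, and the claim follows.

Since $\lambda_i$ maps $M\setminus\{0\}$ into $\N$, the atoms of $M$ are therefore exactly the $x\in M$ with $\lambda_i(x)=1$ for some $i\in J$. By (b), all $\lambda_i$ are congruent modulo $d$ on $\Lambda$. So every factorization length of $x$ is congruent to $\lambda_i(x)$, and $d$ divides $d'=\gcd\Delta(M)\in\N_0$.

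Conversely, the length modulo $d'$ extends to a homomorphism $\Lambda\to\Z/d'\Z$. It agrees with $\lambda_i$ on $M_i$, and hence on $\Lambda$. Thus $d'$ divides all values of all $\lambda_i-\lambda_j$, and (b) gives $d'\mid d$.
\end{proof}

\begin{proposition}\label{real}
Let $d\in\N$.
\begin{enumerate}
\item Let $n=qd+a_1+\ldots+a_k$, where $k\ge2$ and $a_1,\ldots,a_k$ are positive divisors of $q\in\N$. Suppose that at least one $a_i$ equals $q$ and at most two differ from $q$. Then $d\in\Delta^*(C_m^{k-1})$, where $m=n/\gcd(a_1,\ldots,a_k)$.
\item If $n=3d+3$, then $d\in\Delta^*(C_{n/3}\oplus C_n)$.
\item If $n=dw\lcm(a,b)+a+b$ with $a,b,w\in\N$ and $w\mid n$, then $d\in\Delta^*(C_n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We apply Lemma \ref{lattice}. Note that (c) is automatic for $k\le3$.

1. Take $\alpha=\frac1n(a_1,\ldots,a_k)$, $\Lambda=\Z^k+\Z\alpha$, $\Gamma=\frac1m\Z^k$, and $w_i=q/a_i$. Then (a) is clear. The forms $w_ix_i-w_jx_j$ and $z_{ij}$ vanish at $\alpha$. So (b) holds because some $w_i$ equals $1$, and (c) holds because $z_{ij}$ has integral coefficients if $a_j=q$. Since $m\alpha$ is a primitive vector of $\Z^k$, we have $\Gamma/\Lambda\cong C_m^{k-1}$.

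2. Take $\alpha=\frac1n(1,1,1)$, $\Lambda=\Z^3+\Z\alpha+\Z\frac13(1,-1,0)$, $\Gamma=\frac1n\Z^3$, and $w_1=w_2=w_3=3$. Conditions (a) and (b) are checked on the generators. Since $(1,1,1)$, $(1,-1,0)$, $(1,0,0)$ is a basis of $\Z^3$, we have $\Gamma/\Lambda\cong C_{n/3}\oplus C_n$.

3. Let $\delta=\gcd(a,b)$, $c_1=a/\delta$, $c_2=b/\delta$, and $m=n/\delta=dwc_1c_2+c_1+c_2$. Take
\[
(m_1,m_2,m_3)=(n,\lcm(m,w),w),\quad \alpha=\tfrac1m(c_1,c_2,0),\quad w_1=wc_2,\quad w_2=wc_1,
\]
and $\Lambda=\{x\in\Gamma : \lambda_2(x)\in\Z\}$. All $m_i$ divide $n$, so $\lambda_2$ embeds $\Gamma/\Lambda$ into $\frac1n\Z/\Z\cong C_n$. We have $\lambda_1(\alpha)=\lambda_2(\alpha)=1$ and
\[
w_1x_1-w_2x_2=wc_2\lambda_2(x)-wmx_2-c_2wx_3\in\Z\qquad\text{for all }x\in\Lambda .
\]
This gives (a). The vectors $\frac1w(1,0,-1)$ and $\frac1w(0,1,-1)$ lie in $\Lambda$, and the left side takes the coprime values $c_2$ and $-c_1$ on them. This gives (b).
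\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{transfer}, we may assume that $H=\mathcal B(G)$. If $d=\min\Delta(G_0)>\mathsf m(G)$, then Proposition \ref{type} applies to every minimal non-half-factorial subset $G_1\subset G_0$. We use the notation $A,k,q,a_g,\rho$ introduced there.

\smallskip
1. The first two claims follow from Propositions \ref{type} and \ref{mG}. Let $T=\sqrt{(r+1)n}$. Each $I_q$ has at most $r+1$ elements, and it contains an element larger than $T$ only if $q<n/T$. Hence $|\Delta^*(G)|\le\mathsf m(G)+T+(r+1)n/T=\mathsf m(G)+2T$.

\smallskip
2. We have $2k\le2r+2\le d+1$ and $\vv_g(A)\le a_g<n/(d+1)<d$. By Lemma \ref{divide}, $q/a_g\in\N$ for all $g\in G_1$. So the claim holds with $s=k-1$.

\smallskip
3. The statement on $p$-groups follows from the first statement, Lemma \ref{known}, and Proposition \ref{mG}. To prove the first statement, we set $I_1'=I_1$ and $I_2'=I_2$.

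Let $d\in I_q'$ with $q\le4$, and write $n-qd=a+tq$ with $a\in[1,q]$ and $t\in[0,r_q]$. If $t\ge1$ and $a\mid q$, then $a=\gcd(n,q)$, and $C_{n/a}^t$ embeds into $G$. We apply Proposition \ref{real}.1 to $a$ and $t$ copies of $q$. If $t\ge1$ and $a\nmid q$, then $q\in\{3,4\}$, $a=q-1$, and $t<r_q$, so $C_n^{t+1}$ embeds into $G$. We apply Proposition \ref{real}.1 to $1$, $q-2$, and $t$ copies of $q$. If $t=0$, then $a=q\ge2$. For $q\in\{2,4\}$ we apply Proposition \ref{real}.3 with the parameters $(q/2,q/2,2)$. For $q=3$ we have $r_3\ge2$, and Proposition \ref{real}.2 applies. In all cases $d\in\Delta^*(G)$.

Conversely, let $d=\min\Delta(G_0)$ satisfy $d>\mathsf m(G)$ and $n\le5d$, and assume that $d\notin I_1'\cup\ldots\cup I_4'$. Every type $(q,\rho)$ occurring in $G_0$ has $q\le4$ and $d\in I_q\setminus I_q'$. Hence it is one of
\[
(4,4r_4+3),\quad(3,3r_3+2),\quad(3,3)\ \text{with } r_3=1,\quad(3,2),\quad(4,2),\quad(4,3).
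\]

\noindent
CASE 1: Some $G_1$ has type $(4,4r_4+3)$.

Then $k=r_4+1$ and $\rho=4k-1\le d$. By Lemma \ref{divide}, all $a_g$ divide $4$. But $4k-1$ is not a sum of $k$ positive divisors of $4$.

\smallskip\noindent
CASE 2: Some $G_1$ has type $(3,3r_3+2)$.

Then $k=r_3+1$ and $5\le\rho=3k-1\le2d$. Since $3\nmid n$, the element $\chi(A)$ has order $n$. By Lemma \ref{chi}.2, each $h\in G_1$ has order $n$, and $a_h=\vv_h(A)$ is coprime to $n$. As $\rho\not\equiv k\pmod 2$, some $a_g$ is even. Thus $n$ is odd, and $a_g\le4$ because $a_g<n/(d+1)$. Moreover $d\ge4$, since $d=3$ would give $n=14$.

Let $C$ arise from $A^{(n+1)/2}$ by reducing all multiplicities modulo $n$. Then $\vv_h(C)$ equals $a_h/2$ or $(n+a_h)/2$, according as $a_h$ is even or odd. Hence $\kk(C)<k/2\le(d+1)/2$. Consider a factorization of $C$, of length $\ell\ge1$. At most two of its atoms contain $g$, and the others have cross number $1$. So $\ell-\kk(C)<2\le d/2$. Since $n>3d$, we obtain
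\[
-\frac12+\frac3{2n}<-\frac12+\frac1{2d}<\frac{\ell-\kk(C)}d<\frac12 .
\]
This contradicts $\chi(C)=\frac{n+1}2\chi(A)=\frac12+\frac3{2n}+\Z$.

\smallskip\noindent
CASE 3: $r_3=1$, and some $G_1$ has type $(3,3)$.

We first consider an arbitrary type with $\rho=3$. An atom of length two cannot have cross number $3/n$, so $A$ consists of three terms of order $n$. Thus either $A$ is squarefree, or $A=gh^2$ with $g=-2h$ and $n$ odd. In the latter case $g^{(n+1)/2}h$ is an atom, and
\begin{equation}\label{half}
\tau\big(g^{(n+1)/2}h\big)=\frac q{2n}.
\end{equation}
In the present case $k=2$, so \eqref{half} holds with $q=3$. This contradicts $n\chi=0$.

\smallskip
The three remaining types have distinct values of $qd+\rho$. Hence we may now assume that all minimal non-half-factorial subsets of $G_0$ have the same type.

\smallskip\noindent
CASE 4: The common type is $(3,2)$ or $(4,2)$.

Then each minimal non-half-factorial subset has the form $\{g,-g\}$ with $\ord(g)=n$. So each $U\in\mathcal A(G_0)$ has half-factorial support or equals such a product $g(-g)$. Thus $\tau(U)\in\{0,q/n\}$, and Lemma \ref{chi}.3 shows that $q$ divides $n=qd+2$, a contradiction.

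\smallskip\noindent
CASE 5: The common type is $(4,3)$.

Then $n=4d+3$. Let $U\in\mathcal A(G_0)$ with $\tau(U)\notin\{0,4/n\}$. The set $E=\supp(U)$ is not half-factorial, and no atom of cross number $3/n$ divides $U$. By the description in CASE 3, the minimal non-half-factorial subsets of $E$ are pairs $\{g_i,h_i\}$, $i\in[1,u]$, of elements of order $n$ with $g_i=-2h_i$ and $\vv_{h_i}(U)=1$.

These pairs are disjoint. Otherwise $E$ contains a set $\{h,4h\}$ with $\ord(h)=n$. This set is minimal non-half-factorial, so $4h=-2h$ or $h=-8h$. Then $n\mid6$ or $n\mid9$, which is impossible.

Let $E'=E\setminus\{h_2,\ldots,h_u\}$. Both $E'\setminus\{g_1\}$ and $E'\setminus\{h_1\}$ are half-factorial. Lemma \ref{chi}.2, evaluated at $g_1h_1^2$, gives $\chi=\frac4n\vv_{g_1}+\Z$ on $\Lambda(E')$. Since $\chi$ vanishes on $\Lambda(E'\setminus\{h_1\})$ and $n$ is odd, it follows that
\[
\langle g_1\rangle\cap\langle E'\setminus\{g_1,h_1\}\rangle=\{0\}.
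\]
As $h_i\in\langle g_i\rangle$ for all $i$, the terms of $U$ from $\{g_1,h_1\}$ have sum zero. Hence $U=g_1^{(n+1)/2}h_1$, and $\tau(U)=2/n$ by \eqref{half}. Now Lemma \ref{chi}.3 shows that $n$ is even, a contradiction.
\end{proof}

\section{Inverse results for cyclic groups}\label{s4}

Theorem \ref{main}.2 uses only one minimal non-half-factorial subset of a set $G_0$. To obtain Theorem \ref{cyclic} we describe how all these subsets fit together. That they are pairs is essentially due to Plagne and Schmid \cite{PS}.

Let $G$ be cyclic of order $n\ge3$, let $d>\sqrt{2n}$ be an integer, and write $n=qd+\rho$ with $q\in\N_0$ and $0\le\rho<d$. Then
\begin{equation}\label{size}
d\ge3,\qquad 2q<d,\qquad q^2<\frac n2,\qquad \mathsf K(G)-1\le\log n-\frac12<\sqrt{\frac n2}<\frac d2 .
\end{equation}
In particular, $d>\mathsf m(G)$ by Proposition \ref{mG}. By Proposition \ref{type}, every minimal non-half-factorial $d$-set is a pair, and its type $(q',\rho')$ satisfies $\rho'\le2q'<2n/d<d$. Hence its type is $(q,\rho)$.

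\begin{proposition}\label{inverse}
In this setting, let $G_0\subset G$ be a non-half-factorial $d$-set, and suppose that $q\ge2$. Then there are disjoint nonempty sets $P,N\subset G_0$ and positive divisors $a,b$ of $q$ with $a+b=\rho$ such that the following hold.
\begin{enumerate}
\item The minimal non-half-factorial subsets of $G_0$ are the pairs $\{g,h\}$ with $g\in P$ and $h\in N$. Each of them is the support of an atom $A_{gh}$ with $\kk_g(A_{gh})=a/n$ and $\kk_h(A_{gh})=b/n$.
\item On $\Lambda(G_0)$ we have $\chi=\frac qa\sum_{g\in P}\kk_g+\Z=\frac qb\sum_{h\in N}\kk_h+\Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Note that $d\ge5$. We call the minimal non-half-factorial subsets of $G_0$ \emph{edges}, and we denote their union by $E$. For each edge $\{g,h\}$ we fix an atom $A_{gh}=A_{hg}$ as in Proposition \ref{type}. We set $a_{gh}=n\kk_g(A_{gh})$ and $w_{gh}=q/a_{gh}$. Then $a_{gh}+a_{hg}=\rho<d$, and $w_{gh}\in\N$ by Lemma \ref{divide}.

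Let $e=\gcd(n,q)$ and $m=n/e$. Then $e\mid\rho$ and $m\ge n/q>\rho$. Each $\chi(A_{gh})$ equals $q/n+\Z$, which has order $m$. By Lemma \ref{chi}.2, $m$ divides $\ord(g)$ for all $g\in E$.

We identify $G$ with $\frac1n\Z/\Z$ and write $g=u_g/\ord(g)+\Z$ with $u_g$ coprime to $\ord(g)$. Let $g,h\in E$ be distinct. If $\{g,h\}$ is an edge, then $a_{gh}u_g+a_{hg}u_h\equiv0\pmod n$. Since $0<\rho<m$, this implies $u_g\not\equiv u_h\pmod m$. If $\{g,h\}$ is not an edge, then it is half-factorial. So the element of $\Lambda(\{g,h\})$ with $(\kk_g,\kk_h)=(u_h/m,-u_g/m)$ has integral cross number, that is, $u_g\equiv u_h\pmod m$. Thus the residues of the $u_g$ modulo $m$ partition $E$ into classes, and the edges are the pairs meeting two classes.

Assume that $f,g,h$ lie in three distinct classes, where $w_{hf}\le w_{hg}$ without restriction. We set
\[
X=A_{fg}^{y_1}A_{gh}^{y_2}A_{hf}^{y_3},\qquad\text{where}\quad(y_1,y_2,y_3)=(a_{gh}w_{hg},\,-a_{gf}w_{hg},\,a_{gf}w_{hf}),
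\]
and $y=y_1+y_2+y_3\le y_1$. Then $\kk_g(X)=\kk_h(X)=0$ and $y\rho/n=\kk(X)=\kk_f(X)>0$. Hence $\chi(X)=0$, and $y$ is a positive multiple of $m$. On the other hand, $y_1\cdot a_{hg}w_{gh}=q^2$, and $a_{hg}w_{gh}=\rho w_{gh}-q$ is a positive multiple of $e$. Therefore $y\le q^2/e<m$, a contradiction. So there are exactly two classes, which we call $P$ and $N$.

For two edges $\{g,h\}$ and $\{g,h'\}$, the element $A_{gh}^{a_{gh'}}A_{gh'}^{-a_{gh}}$ lies in $\Lambda(\{h,h'\})$, where $\chi$ vanishes. Hence $m\mid a_{gh'}-a_{gh}$, and thus $a_{gh'}=a_{gh}$. This holds for $g$ in either class, and $a_{gh}+a_{hg}=\rho$. Therefore $a=a_{gh}$ and $b=a_{hg}$ do not depend on $(g,h)\in P\times N$.

\smallskip
2. By symmetry it suffices to show that $\psi=\chi-\big(\frac qa\sum_{g\in P}\kk_g+\Z\big)$ vanishes. Otherwise, choose $G_1\subset G_0$ minimal such that $\psi$ is nonzero on $\Lambda(G_1)$. Then $|G_1|\le2$ by Lemma \ref{rank}.

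If $G_1\subset P$ or $G_1\cap P=\emptyset$, then $G_1$ is half-factorial, and both terms of $\psi$ vanish on $\Lambda(G_1)$. So $G_1=\{g,f\}$ with $g\in P$ and $f\notin P$. Choose $h\in N$. The set $\{f,h\}$ is half-factorial and $d\ge5$, so Lemma \ref{divide} applies to $\{g,f,h\}$ and $A_{gh}$. It shows that $\chi=\frac qa\kk_g+\Z$ on $\Lambda(G_1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cyclic}]
By Lemma \ref{transfer} and Proposition \ref{real}.3, all positive integers of the stated form lie in $\Delta^*(H)=\Delta^*(G)$.

Conversely, let $d=\min\Delta(G_0)>\sqrt{2n}$. Then $2\le\rho\le2q$. If $q=1$, we take $a=b=w=1$. Otherwise let $P,N,a,b$ be as in Proposition \ref{inverse}, and set $w=q/\lcm(a,b)\in\N$. Then $d=(n-a-b)/(w\lcm(a,b))$, and it remains to prove that $w\mid n$. By Lemma \ref{chi}.3, it suffices to show that $\tau(U)\in\frac wn\Z$ for every $U\in\mathcal A(G_0)$.

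This is clear if $U$ is one of the $A_{gh}$. Otherwise no $A_{gh}$ divides $U$. Then $\kk_g(U)<a/n$ for all $g\in P$, or $\kk_h(U)<b/n$ for all $h\in N$, and by symmetry we may assume the former. The set $P$ is half-factorial and $G$ is cyclic, so the elements of $P$ have distinct orders. Since $n/\ord(g)$ divides $a$ for each $g\in P$, we get $|P|\le a\le q$. Now \eqref{size} yields
\[
0\le\frac qa\sum_{g\in P}\kk_g(U)<\frac{q|P|}n\le\frac{q^2}n<\frac12\qquad\text{and}\qquad|\tau(U)|<\frac12 .
\]
So the congruence in Proposition \ref{inverse}.2 is an equality, and
\[
\tau(U)=\frac qa\sum_{g\in P}\kk_g(U)\in\frac q{an}\Z\subset\frac wn\Z .\qedhere
\]
\end{proof}

\begin{remarks}~

1. The intervals $I_q$ cannot be shortened in general. Suppose that $n$ is congruent modulo $q$ to a positive divisor of $q$, for instance that $q\mid n$ or $q\mid n-1$. Then Proposition \ref{real}.1 shows that every element of $I_q$, except possibly the largest one, lies in $\Delta^*(G)$.

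\smallskip
2. For $G=C_2^{12}\oplus C_{64}$, the inclusion \eqref{zhong} reads $\Delta^*(G)\subset[1,31]\cup\{62\}$. Theorem \ref{main}.3 gives
\[
\Delta^*(G)=[1,12]\cup\{14,15,20,30,31,62\}.
\]

3. Proposition \ref{mG} gives $\mathsf m(G)=r-1$ whenever $\mathsf K(G)<r+1$ or $n\le2r+2$. We do not determine $\mathsf m(G)$ for the remaining groups, and Theorem \ref{main} makes no statement about which elements of $[r,\mathsf m(G)]$ are minimal distances.
\end{remarks}

\begin{thebibliography}{9}

\bibitem{CCS} S.~Chang, S.~T.~Chapman, and W.~W.~Smith, \emph{On minimum delta set values in block monoids over cyclic groups}, Ramanujan J. \textbf{14} (2007).

\bibitem{Do} M.~Domokos, \emph{Degree bound for separating invariants of abelian groups}, Proc. Amer. Math. Soc. \textbf{145} (2017).

\bibitem{GHK} A.~Geroldinger and F.~Halter-Koch, \emph{Non-Unique Factorizations. Algebraic, Combinatorial and Analytic Theory}, Chapman \& Hall/CRC, 2006.

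\bibitem{GZ} A.~Geroldinger and Q.~Zhong, \emph{The set of minimal distances in Krull monoids}, arXiv:1404.2873.

\bibitem{PS} A.~Plagne and W.~A.~Schmid, \emph{On congruence half-factorial Krull monoids with cyclic class group}, arXiv:1709.00859.

\bibitem{Sc} W.~A.~Schmid, \emph{Arithmetical characterization of class groups of the form $\Z/n\Z\oplus\Z/n\Z$ via the system of sets of lengths}, Abh. Math. Semin. Univ. Hambg. \textbf{79} (2009).

\bibitem{Z1} Q.~Zhong, \emph{Sets of minimal distances and characterizations of class groups of Krull monoids}, arXiv:1606.08039.

\bibitem{Z2} Q.~Zhong, \emph{A characterization of finite abelian groups via sets of lengths in transfer Krull monoids}, arXiv:1711.05437.

\bibitem{Z3} Q.~Zhong, \emph{On the Characterization Problem for Krull monoids with homocyclic class group}, arXiv:2610.34288.

\end{thebibliography}

\end{document}
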